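# Abel's theorem for Leray residues on CR manifolds by one application of Stokes' formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Nacinovich proved that, on a compact abstract CR manifold, the periods of an $m$-fold Leray residue over the components of the polar intersection add up to zero. Their proof passes from torus bundles to sphere bundles through two Čech double complexes. We prove the full theorem, and a refinement, using only integration over circles and one application of Stokes' formula. The same circle integral gives short proofs of their residue formula, their theorem on simple-pole representatives, and their formula for poles of higher order.

## 1. The theorem and earlier proofs

Forms are smooth and complex valued, and $H^p$ is de Rham cohomology. Submanifolds are embedded and closed as subsets. A vertical bar denotes pullback.

### Residues

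Let $Y\subset X$ be a co-oriented submanifold of real codimension two. A metric makes its normal bundle a Hermitian line bundle $\pi:L\to Y$. The tubular neighbourhood theorem identifies $L$ with an open neighbourhood of $Y$ in $X$. Let $D$ and $T$ be the closed unit disc bundle and the unit circle bundle.

For a cycle $\gamma$ in $Y$, Leray's tube $\delta\gamma$ is the part of $T$ lying over $\gamma$, oriented as circle $\times\,\gamma$. The residue map $\operatorname{Res}:H^p(X\setminus Y)\to H^{p-1}(Y)$ is defined by its periods ([Le], [HN, (8.8)]):

$$
\int_\gamma \operatorname{Res}[\varphi]=\frac1{2\pi i}\int_{\delta\gamma}\varphi . \tag{1}
$$

Now let $S_1,\dots,S_m$ be co-oriented submanifolds of codimension two in general position in a manifold $M$. Put

$$
S=\bigcap_j S_j,\qquad \check S=\bigcup_j S_j,\qquad
X_j=(S_{j+1}\cap\dots\cap S_m)\setminus(S_1\cup\dots\cup S_j),
$$

where an empty intersection means $M$. Thus $X_m=M\setminus\check S$ and $X_0=S$. Each $X_{j-1}$ is a co-oriented submanifold of codimension two of the manifold $X_j\cup X_{j-1}$. The iterated residue is defined as the composite of the corresponding residue maps [HN, §12]:

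$$
\operatorname{Res}^m:\ H^p(X_m)\to H^{p-1}(X_{m-1})\to\dots\to H^{p-m}(X_0). \tag{2}
$$

A co-oriented submanifold of an oriented manifold is oriented so that normal $\oplus$ tangent is positive. All our normal bundles have even rank, so their order does not matter.

### CR manifolds

An abstract CR manifold of type $(n,k)$ is a manifold $M$ of dimension $2n+k$ with a subbundle $HM\subset TM$ of rank $2n$, carrying a formally integrable complex structure. A *polar submanifold* is a CR submanifold $Y$ of type $(n-1,k)$ with $TY+HM=TM$ along $Y$. Counting ranks gives $HY=TY\cap HM$, so along $Y$

$$
TM/TY\cong HM/HY,\qquad TY/HY\cong TM/HM. \tag{3}
$$

By the first isomorphism the normal bundle is a complex line bundle, so $Y$ is co-oriented. By the second, the orientation that $Y$ inherits from an oriented $M$ is the one used in [HN, §3].

Polar submanifolds $S_j$ have *normal crossings* if they are in general position and the $HS_j$ are in general position in $HM$.

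**Theorem A** (Hill–Nacinovich [HN, Theorem 14.2]). *Let $M$ be a compact oriented CR manifold of type $(n,k)$. Let $S_1,\dots,S_m$, $1\le m\le n$, be polar submanifolds with normal crossings, and let $Z_1,\dots,Z_N$ be the components of their intersection. Then every closed form $\varphi$ of degree $2n+k-m$ on $M\setminus\check S$ satisfies*

$$
\sum_{\nu=1}^N\int_{Z_\nu}\operatorname{Res}^m[\varphi]=0 .
$$

No growth condition is imposed on $\varphi$ near $\check S$.

### Earlier proofs

The only published proof I know in this generality is that of [HN]. It follows Griffiths' proof for meromorphic forms when $k=0$ and $m=n$ ([G], [GH, Chapter 5]). After developing the residue through the Thom isomorphism and Leray's exact sequence, it does the following.

1. It constructs a tubular neighbourhood of $S$ adapted to all the $S_j$ at once, and identifies the iterated tube with a torus bundle.
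2. It turns $\varphi$ into a closed form on $M\setminus S$ by a Čech–de Rham zigzag.
3. It turns the torus bundle into a sphere bundle by a dual zigzag of singular chains.
4. It applies Stokes' formula in $M$.

In the complex case there is also a classical homological argument (see [T]). It shows that the local tori together bound a chain of the form $\{|s_1|\ge\varepsilon,\ |s_2|=\dots=|s_m|=\varepsilon\}$. This avoids steps 2 and 3. To use it for Theorem A, one must still put $m$ tubes in compatible position, and identify the boundary of the chain with the iterated tube.

The idea used below comes from Parshin's reciprocity law along a complete curve [P]: the last step of an iterated residue takes place on a compact space. That law concerns rational top-degree forms on algebraic varieties. It has topological treatments through flag-localized homology [BM] and through Whitney stratifications [M].

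### What is new

We prove Theorem A by applying Stokes' formula on $S_2\cap\dots\cap S_m$ instead of on $M$. Steps 1–3 then disappear, and the $m$ tubes can be chosen independently of one another. The ingredients are classical, and for $m=1$ so is the argument. The contribution is that they suffice for all $n$, $k$ and $m$, and give the following stronger statement.

**Theorem B.** *Let $M$ be any smooth manifold of dimension $d$, and let $S_1,\dots,S_m$ be co-oriented submanifolds of codimension two in general position. Let $C$ be a union of components of $S_2\cap\dots\cap S_m$ that is compact and oriented. Then every closed form $\varphi$ of degree $d-m$ on $M\setminus\check S$ satisfies*

$$
\int_{C\cap S_1}\operatorname{Res}^m[\varphi]=0 .
$$

Theorem A is the case $C=S_2\cap\dots\cap S_m$. Theorem B needs no CR structure, and $M$ need not be compact or orientable.

It also gives more relations. For example, take $M=\mathbb{CP}^1\times\mathbb{CP}^1\times(\mathbb R/\mathbb Z)^k$ and $S_j=\{z_j=0\text{ or }\infty\}$ for $j=1,2$. Theorem A says that four periods add up to zero, while Theorem B says that they cancel in pairs.

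Section 2 contains the entire proof. Section 3, which that proof does not use, recovers the analytic descriptions of the residue. No result of [HN] is used in either section.

## 2. Proof of Theorems A and B

We first write the residue as an integral over circles. This is ordinary integration along the fibre (compare [BT, §6]).

Let $Y\subset X$ be as in §1, and let $\varphi$ be a form on $X\setminus Y$. A local unitary trivialization of $L$ gives coordinates $(z,y)$ with $z=re^{i\theta}$ and $y\in Y$. Write

$$
\varphi|_T=d\theta\wedge a(\theta)+b(\theta),
$$

where $a(\theta)$ and $b(\theta)$ are forms in $y$ depending periodically on $\theta$. Put

$$
R\varphi=\frac1{2\pi i}\int_0^{2\pi}a(\theta)\,d\theta . \tag{4}
$$

**Lemma.** *The form $R\varphi$ is globally defined on $Y$, and it is closed if $\varphi$ is closed. If $\gamma$ is a smooth chain or a compact oriented submanifold in $Y$, then*

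$$
2\pi i\int_\gamma R\varphi=\int_{\delta\gamma}\varphi . \tag{5}
$$

*In particular, $R\varphi$ represents $\operatorname{Res}[\varphi]$ when $\varphi$ is closed.*

*Proof.* The form $a$ is the contraction of $\varphi|_T$ with the generator $\partial_\theta$ of the circle action, so it does not depend on the trivialization. A change of trivialization only translates $\theta$ on each fibre. Hence (4) is globally defined.

If $d\varphi=0$, the coefficient of $d\theta$ in $d\varphi|_T$ gives $d_ya=\partial_\theta b$. This has integral zero over a period, so $dR\varphi=0$.

After a partition of unity on $Y$, formula (5) is Fubini's theorem. The last assertion is then the definition (1). $\square$

**Proof of Theorem B.** Apply $R$ for each of the first $m-1$ arrows in (2). The result is a closed form $\psi$ on $X_1=(S_2\cap\dots\cap S_m)\setminus S_1$, of degree $d-2m+1=\dim C-1$. One more application gives a representative $R\psi$ of $\operatorname{Res}^m[\varphi]$.

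Put $Y=C\cap S_1$, and let $D,T\subset C$ be the disc and circle bundles over $Y$ used in this last step. Since $C$ and $Y$ are compact, $K=C\setminus\operatorname{int}D$ is a compact manifold with boundary. It lies in $X_1$, where $\psi$ is smooth and closed. Its outward normal is $-\partial_r$, so $\partial K=-\delta Y$. By (5) and Stokes' formula,

$$
2\pi i\int_{Y}\operatorname{Res}^m[\varphi]
=2\pi i\int_Y R\psi
=\int_{\delta Y}\psi
=-\int_K d\psi=0 .\qquad\square
$$

**Proof of Theorem A.** The $S_j$ are co-oriented by (3). Hence $C=S_2\cap\dots\cap S_m$ is compact and oriented, and $C\cap S_1=Z_1\cup\dots\cup Z_N$ with the induced orientation. Apply Theorem B. $\square$

## 3. The residue calculus from the same integral

Let $Y$ be a polar submanifold of a CR manifold $M$, not necessarily compact. A *defining function* for $Y$ is a local smooth complex function $s$ whose zero set is $Y$, with $ds\ne0$ and with $\bar\partial_Ms=0$ at the points of $Y$. The last condition says that $ds$ is complex linear on $HM$ along $Y$.

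A form $\varphi$ on $M\setminus Y$ has a *simple pole* if, near each point of $Y$, the form $s\varphi$ extends smoothly for some defining function $s$. The quotient of two defining functions need not be smooth.

The next theorem is due to Hill and Nacinovich, and goes back to Leray for complex manifolds. In [HN], part (a) is Theorems 4.1(1)–(2) and 6.1, part (b) is Theorem 8.4, and part (c) is Propositions 11.1 and 13.1, written here in product coordinates.

**Theorem C.**

(a) *A closed form $\varphi$ with a simple pole can be written locally as $\varphi=\frac{ds}s\wedge\psi+\eta$, with $\psi$ and $\eta$ smooth across $Y$. The forms $\psi|_Y$ are independent of all choices and define a closed form $\operatorname{res}\varphi$ on $Y$. For every cycle $\gamma$ in $Y$,*

$$
\int_{\delta\gamma}\varphi=2\pi i\int_\gamma\operatorname{res}\varphi .
$$

(b) *Every closed form on $M\setminus Y$ is cohomologous to one with a simple pole.*

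(c) *Let $S_1,\dots,S_m$ be polar with normal crossings, and suppose they have defining functions $s_1,\dots,s_m$ on a neighbourhood of $S$. Use the $s_j$ and a smooth retraction onto $S$ as product coordinates. Let $\iota_j$ be contraction with $\partial/\partial s_j$. If $\varphi=\omega/(s_1^{q_1}\cdots s_m^{q_m})$ is closed, with $\omega$ smooth near $S$ and all $q_j\ge1$, then $\operatorname{Res}^m[\varphi]$ is represented by*

$$
\left.\left(\prod_{j=1}^m\frac1{(q_j-1)!}\,\frac{\partial^{\,q_j-1}}{\partial s_j^{\,q_j-1}}\right)\iota_1\cdots\iota_m\,\omega\;\right|_S . \tag{6}
$$

Inserting (6) in Theorem A gives its explicit form [HN, (14.30)].

### Preliminaries

Any two tubular neighbourhoods are isotopic up to a bundle isomorphism [Hi, Chapter 4, §5]. So (1) can be computed with any thin tube around $\gamma$. In particular, $\operatorname{Res}$ commutes with restriction to open sets.

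Give $L$ the complex structure from (3) and a Hermitian metric. Choose its embedding in $M$ to induce the identity on the normal bundle. Then the fibre coordinates $z$ are defining functions, and every defining function has the form

$$
s=h(y)z+O(|z|^2),\qquad h\neq0. \tag{7}
$$

For (a) and (c) we use Leray's device of shrinking the tube, together with the following observation.

> $(*)$ If closed forms in one cohomology class converge locally uniformly to a smooth form, then the limit is closed and lies in that class.

Indeed, the limit has integral zero over the boundary of every simplex, so it is closed. It has the same periods as the given class, so de Rham's theorem applies.

### Proof of (a)

Put $\omega=s\varphi$, and choose locally a complex vector field $v$ with $ds(v)=1$. Contracting $d\omega=ds\wedge\varphi$ with $v$ gives

$$
\varphi=\frac{ds}{s}\wedge\iota_v\omega+\iota_v\,d\omega ,
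$$

which is a decomposition of the required kind.

Now take any such decomposition. Then

$$
\iota_{\partial_\theta}\varphi=\frac{\partial_\theta s}{s}\,\psi-\frac{ds}s\wedge\iota_{\partial_\theta}\psi+\iota_{\partial_\theta}\eta .
$$

Pull this back to a slice $z=\varepsilon e^{i\theta}$. By (7), we have $\partial_\theta s/s=i+O(\varepsilon)$, and the pullback $d_ys/s$ of $ds/s$ is bounded. The contraction of a smooth form with $\partial_\theta$ is $O(\varepsilon)$. So, if $R_\varepsilon$ is the operator (4) for circles of radius $\varepsilon$,

$$
R_\varepsilon\varphi=\psi|_Y+O(\varepsilon)
$$

locally uniformly on $Y$.

The left side is globally defined and does not involve $s$, $\psi$ or $\eta$. Hence the forms $\psi|_Y$ are independent of these choices and patch together. Each $R_\varepsilon\varphi$ represents $\operatorname{Res}[\varphi]$ by the Lemma. By $(*)$, so does $\operatorname{res}\varphi$, and (1) gives the integral formula. $\square$

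### Proof of (b)

We average over the circle action. (Cavalcanti and Gualtieri [CG, §1] prove a version of (b) for smooth complex divisors by hypercohomology, and use circle averaging for a related lemma.)

On $L\setminus Y$ consider the homotopies

$$
F_{t,\alpha}(x)=e^{it\alpha}|x|^{-t}x,\qquad 0\le t\le1,\quad 0\le\alpha\le2\pi .
$$

Since $F_{0,\alpha}$ is the identity and $\varphi$ is closed, the homotopy formula gives $\varphi-d\beta_\alpha=F_{1,\alpha}^*\varphi$, with $\beta_\alpha$ depending smoothly on $\alpha$. In the notation of (4),

$$
F_{1,\alpha}^*\varphi=d\theta\wedge a(\theta+\alpha)+b(\theta+\alpha).
$$

Let $\beta'$ be the mean of $\beta_\alpha$ over $\alpha$, and let $b_0$ be the mean of $b$. Averaging gives

$$
\varphi-d\beta'=i\,d\theta\wedge\pi^*R\varphi+\pi^*b_0 .
$$

Put $\beta=\beta'-\log|x|\;\pi^*R\varphi$, a form defined on all of $L\setminus Y$. Since $R\varphi$ is closed and $dz/z=d\log|z|+i\,d\theta$, we have locally

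$$
\varphi-d\beta=\frac{dz}z\wedge\pi^*R\varphi+\pi^*b_0 .
$$

Choose a smooth function $\chi$ on $M$ that equals $1$ near $Y$ and has support in $L$. Then $\varphi-d(\chi\beta)$ is defined on $M\setminus Y$, is cohomologous to $\varphi$, and has a simple pole. $\square$

### Proof of (c)

Closedness is local and cycles are compact, so we may replace $S$ by a relatively compact open subset $U$. We may then replace $M$ by $\Delta\times U$, where $\Delta\subset\mathbb C^m$ is a small polydisc and $S_j=\{s_j=0\}$.

Apply $R$ successively, using the circles $|s_j|=\varepsilon$. Contraction with $\partial_{\theta_j}$ equals $i(s_j\iota_j-\bar s_j\bar\iota_j)$, where $\bar\iota_j$ is contraction with $\partial/\partial\bar s_j$. So, in multi-index notation, $\operatorname{Res}^m[\varphi]$ is represented by the mean of $s^{-q}G(s)$ over the torus $|s_1|=\dots=|s_m|=\varepsilon$, where

$$
G(s)=\big[(s_1\iota_1-\bar s_1\bar\iota_1)\cdots(s_m\iota_m-\bar s_m\bar\iota_m)\,\omega\big]\big|_{\{s\}\times U}.
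$$

Taylor's formula gives, locally uniformly on $U$,

$$
G(s)=\sum_{|\lambda|+|\mu|\le|q|}G_{\lambda\mu}\,s^\lambda\bar s^\mu+O(\varepsilon^{|q|+1}).
$$

The mean of $s^{\lambda-q}\bar s^\mu$ is zero unless $\lambda=q+\mu$. In the range of summation this forces $\mu=0$ and $\lambda=q$. Our representative is therefore $G_{q0}+O(\varepsilon)$.

Only the term $s_1\cdots s_m\,\iota_1\cdots\iota_m\omega$ of $G$ contributes to $G_{q0}$, because every other term has a factor $\bar s_j$. Hence $G_{q0}$ is the form (6). Now let $\varepsilon\to0$ and apply $(*)$. $\square$

### Remarks on scope

1. In [HN], parts (a) and (b) are also stated for forms vanishing on an auxiliary union of submanifolds $\Sigma$, and for cycles relative to $\Sigma$. There $\delta$ is defined using a tubular neighbourhood in which $\Sigma$ is a union of fibres. With that choice the proofs above apply unchanged, since the circle integrals and the homotopies stay within fibres. Theorem A itself is stated in [HN] with $\Sigma=\emptyset$.

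2. The comparison of torus and sphere bundles [HN, Theorem 14.1] is not needed for Theorem A and is not reproved here. Like Theorem A, our argument concerns smooth polar submanifolds in general position. We make no claim about singular polar sets, such as those allowed by Griffiths in the complex case.
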